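\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\cf}{\chi^*}
\newcommand{\eps}{\varepsilon}

\title{Trees of radius two, fractional colouring,\\ and the Erd\H{o}s-Hajnal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial form of the Gy\'arf\'as-Sumner conjecture predicts that for every forest $T$, graphs with no induced copy
of $T$ have chromatic number polynomial in their clique number. This implies the Erd\H{o}s-Hajnal conjecture for $T$.
We prove a converse for fractional colouring, for all trees $T$ of radius two and in every hereditary class that excludes $T$.
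If every $n$-vertex graph in the class has a clique or stable set of size at least $n^{1/b}$, then every graph in the class with
clique number $\omega$ has fractional chromatic number at most $\omega^{Cb}$, where $C$ depends only on $T$.
The exponent is best possible up to the value of $C$. Such a graph therefore has a stable set of size at least $n/\omega^{Cb}$, and
chromatic number at most $\omega^{Cb}(1+\ln n)$.
\end{abstract}

\section{Introduction}

Graphs here are finite, with no loops or parallel edges. We write $\chi(G)$, $\cf(G)$, $\omega(G)$ and $\alpha(G)$ for the
chromatic number, fractional chromatic number, clique number and stability number of $G$, and $|G|$ for its number of vertices.
A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. A class of graphs is {\em hereditary} if it is closed under
isomorphism and taking induced subgraphs. Logarithms written $\log$ are to base two.

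Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} conjectured that for every forest $T$, the chromatic number of a $T$-free
graph is bounded by a function of its clique number. Kierstead and Penrice~\cite{kp} proved this for trees of radius two. It is
known for several other families, such as the trees with two distant branch vertices studied by Chudnovsky, Scott and
Seymour~\cite{distant}, and Bierbaumer and Buci\'c~\cite{bb} recently obtained a bound polylogarithmic in $|G|$ for all forests.
We are concerned with the dependence on the clique number.

\begin{thm}\label{polyconj}
{\bf Conjecture: } For every forest $T$ there exists $d$ such that $\chi(G)\le \omega(G)^d$ for every $T$-free graph $G$.
\end{thm}

A class has the {\em Erd\H{o}s-Hajnal property} if there exists $b$ such that every graph $G$ in the class has a clique or
stable set of size at least $|G|^{1/b}$. Erd\H{o}s and Hajnal~\cite{eh} conjectured that the $H$-free graphs have this property,
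for every $H$. Since $|G|\le \alpha(G)\cf(G)$, even the weaker bound $\cf(G)\le \omega(G)^d$ gives the Erd\H{o}s-Hajnal
property, with $b=d+1$. The reverse direction asks for much more: when $\omega(G)$ is small, a stable set of size $|G|^{1/b}$ must be
improved to one of linear size. The results closest to ours are the following.
\begin{itemize}
\item Scott, Seymour and Spirkl~\cite{sss2,sss3} proved \ref{polyconj} for star-forests and for trees of diameter three.
\item Nguyen proved a polynomial bound for the five-vertex path $P_5$, first for $\cf$~\cite{nguyenfrac} and then for
$\chi$~\cite{nguyenP5}. Huang and Zhou~\cite{hz} proved \ref{polyconj} for $P_7$. These proofs start from the
Erd\H{o}s-Hajnal property of the path, and continue with arguments particular to that path. For longer paths there is
a quasi-polynomial bound~\cite{quasi}.
\item Davies and Yuditsky~\cite{dy} proved a polynomial bound for all forests in graphs of bounded boxicity.
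\end{itemize}

We show that for trees of radius two, the reverse direction always holds for $\cf$. Call a forest {\em shallow} if each of its components
has radius at most two.

\begin{thm}\label{equiv}
Let $T$ be a shallow forest, and let $\mathcal{C}$ be a hereditary class of $T$-free graphs. Then $\mathcal{C}$ has the
Erd\H{o}s-Hajnal property if and only if there exists $d$ such that $\cf(G)\le\omega(G)^d$ for all $G\in\mathcal{C}$.
\end{thm}

The case when $\mathcal{C}$ consists of all $P_5$-free graphs is the theorem of~\cite{nguyenfrac}.
Since $\mathcal{C}$ is arbitrary, every theorem establishing the Erd\H{o}s-Hajnal property now gives a colouring theorem.
Here are some instances.

\begin{thm}\label{examples}
Let $T$ be a shallow forest. In each of the following classes, $\cf$ is at most a fixed power of $\omega$:
\begin{itemize}
\item the $T$-free graphs of VC-dimension at most $k$, for any fixed $k$;
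\item the $T$-free graphs whose complements are $F$-free, for any fixed forest $F$;
\item the $T$-free string graphs;
\item the graphs that are $T$-free and $H$-free, where $H$ is a fixed path or the five-vertex cycle; and
\item all $T$-free graphs, if every component of $T$ is a caterpillar.
\end{itemize}
\end{thm}

The method also gives a bound for all $T$-free graphs, with no further hypothesis.

\begin{thm}\label{uncond}
For every shallow forest $T$ there exists $C$ such that every $T$-free graph $G$ with clique number $\omega\ge4$ satisfies
$\cf(G)\le \omega^{C\log\omega/\log\log\omega}$.
\end{thm}

These are statements about $\cf$, and they stop short of \ref{polyconj}. By a theorem of Lov\'asz~\cite{lovasz},
$\chi(G)\le (1+\ln\alpha(G))\cf(G)$ for nonnull $G$, so each bound holds for $\chi$ with an extra factor $1+\ln\alpha(G)$. We have not been
able to remove that factor.

All three results come from one statement about a single graph. Say $G$ is {\em $(b,m)$-Ramsey} if for every integer $k$ with
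$2\le k\le m$, every set of $k^b$ vertices of $G$ includes a clique or stable set of size $k$.

\begin{thm}\label{mainthm}
For every shallow forest $T$ there exists $C$ with the following property. Let $b\ge1$ be an integer, and let $G$ be a $T$-free
graph with clique number $\omega\ge2$. If $G$ is $(b,\omega^C)$-Ramsey, then $\cf(G)\le\omega^{Cb}$.
\end{thm}

Thus in \ref{equiv} the best values of $b$ and $d$ determine one another up to a factor depending only on $T$.

Here is the idea of the proof. In a suitably chosen counterexample, no large clique is complete to a set of
large fractional chromatic number. Suppose this is known inside a set $X$ for cliques of size $s\omega$. By a pigeonhole argument we may
pass to a subset, losing only a constant factor in $\cf$, in which the same holds for much smaller cliques, though only against the very
largest sets. This weak property already provides every vertex with potential leaves that few members of any clique can
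disturb. Since $T$ is excluded, the weak property then implies the original one for cliques of size $s\omega/2$.
We can halve $s$ only about $\log\omega$ times, so the total loss is polynomial. This argument is in section five,
which ends with the proofs of the results above. Sections two to four prepare for it.

\section{Using the excluded tree}

For $t\ge2$, let $T_t$ be the tree in which a root has $t$ children, and each of these has $t$ children that are leaves.
Every tree of radius at most two is an induced subgraph of some $T_t$. We write $N(v)$ for the set of neighbours of $v$, and
$N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, $\cf(X)$ and $\omega(X)$ refer to $G[X]$. Two sets of vertices are
{\em complete} to each other if they are disjoint and all edges between them are present, and {\em anticomplete} if they are disjoint and
none is present. By the Erd\H{o}s-Szekeres bound, if $\omega(G)\le\omega$ and $\omega\ge2$ then
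every set of $\omega^t$ vertices includes a stable set of size $t$.

A {\em weighting} of $G$ is a map $\mu$ from $V(G)$ to the nonnegative rationals. We write $\mu(X)=\sum_{v\in X}\mu(v)$ and
$|\mu|=\mu(V(G))$. The {\em support} of $\mu$ is the set of vertices of positive weight, and $\mu$ is {\em admissible} if every stable set
has weight at most one. We use these standard facts.
\begin{itemize}
\item $\cf(X)$ is the maximum of $|\mu|$ over admissible $\mu$ with support in $X$. In particular $\mu(X)\le\cf(X)$ for every admissible $\mu$.
\item $\cf(X\cup Y)\le\cf(X)+\cf(Y)$, and $\cf(X)\le|X|$.
\item If $\cf(X)\le\tau$, there is a random stable subset of $X$ that contains each vertex of $X$ with probability exactly $1/\tau$.
\end{itemize}

First we find a neighbourhood that carries a constant fraction of the fractional chromatic number. The greedy step,
which tries to grow the tree from a vertex of maximum degree, is modelled on an argument of Nguyen, Scott and Seymour~\cite{nsstrees}.

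\begin{thm}\label{local}
Let $t,\omega\ge2$, and let $G$ be $T_t$-free with $\omega(G)\le\omega$. Let $X\subseteq V(G)$ and $\sigma\ge\omega^t$.
If $\cf(N(v)\cap X)\le\sigma$ for every $v\in X$, then $\cf(X)\le 24t^2\sigma$.
\end{thm}
\Proof
Let $\mu$ be admissible, with support in $X$ and $|\mu|=\cf(X)$. Let $G_1$ be the subgraph induced on the support.

\step{1}{Let $F$ be a nonnull induced subgraph of $G_1$, and take all neighbourhoods in $F$. Choose $v\in V(F)$ with
$\Delta=\mu(N[v])$ maximum, and let $S\subseteq N[v]$ be stable. Then there exist $S'\subseteq S$ with $\mu(S')\ge\mu(S)/2$,
and $R$ with $N[v]\subseteq R\subseteq V(F)$ and $\mu(R)\le 3t^2\Delta$, such that every vertex of $S'$ has fewer than $\omega^t$
neighbours in $V(F)\setminus R$.}
If $S\subseteq\{v\}$, take $S'=S$ and $R=N[v]$. So we may assume that $\emptyset\ne S\subseteq N(v)$. Let $Q$ be the set of vertices $y$ of $F$ with
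$\mu(N(y)\cap S)\ge\mu(S)/(2t^2)$. Then
$$\mu(Q)\mu(S)/(2t^2)\le\sum_{x\in S}\mu(x)\mu(N(x))\le\mu(S)\Delta,$$
and so $\mu(Q)\le2t^2\Delta$. A {\em branch} is a set $\{x\}\cup L$, where $x\in S$ and $L$ is a stable set of $t$ neighbours of
$x$, none in $N[v]\cup Q$. Take a maximal family of pairwise anticomplete branches $\{x_j\}\cup L_j$ $(1\le j\le r)$.
Then $r\le t-1$, since $t$ such branches together with $v$ induce $T_t$.

Let $R$ be the union of $N[v]$, $Q$, and the closed neighbourhoods of all vertices in these branches. Thus
$\mu(R)\le(1+2t^2+(t-1)(t+1))\Delta=3t^2\Delta$. Let $S'$ be the set of vertices in $S$ with no neighbour in
$L_1\cup\cdots\cup L_r$. This union has fewer than $t^2$ vertices, none in $Q$, so $\mu(S')\ge\mu(S)/2$. If some $x\in S'$ had
$\omega^t$ neighbours outside $R$, then $t$ of them would be pairwise nonadjacent, and with $x$ they would form a branch anticomplete
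to the others. This proves (1).

\bigskip

Let $\tau=2\sigma$, so every closed neighbourhood in $G_1$ has fractional chromatic number at most $\tau$. For $i=1,2,\ldots$, while
$G_i$ is nonnull, do the following. Choose $v_i\in V(G_i)$ such that its closed neighbourhood $N_i$ in $G_i$ has maximum weight, say $\Delta_i$.
Choose a random stable set $S_i\subseteq N_i$ that, conditionally on the earlier steps, contains each vertex of $N_i$ with probability
$1/\tau$. Let $S_i',R_i$ be given by (1), and let $G_{i+1}=G_i\setminus R_i$. Let $I$ be the set of all vertices $x$ such that for some $i$,
$x\in S_i'$ and $x$ has no neighbour in $\bigcup_{j>i}S_j$. Then $I$ is stable.

Condition on the first $i$ steps, and let $x\in S_i'$. It has fewer than $\omega^t$ neighbours in $G_{i+1}$. Each of them belongs to
$N_j$ for at most one $j$, and so belongs to $\bigcup_{j>i}S_j$ with probability at most $1/\tau$. Since $\tau\ge2\omega^t$,
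$x\in I$ with probability at least $1/2$. Also $|\mu|=\sum_i\mu(R_i)\le3t^2\sum_i\Delta_i$. Consequently
$$1\ge\mathbb{E}\,\mu(I)\ge\frac14\,\mathbb{E}\sum_i\mu(S_i)=\frac1{4\tau}\,\mathbb{E}\sum_i\Delta_i\ge\frac{|\mu|}{12t^2\tau}.$$
This proves \ref{local}.~\bbox

Next, many pairwise anticomplete sets let us turn partial adjacency to a clique into complete adjacency. The underlying observation,
that a vertex can send a branch into only a few of the sets, goes back at least to~\cite{kp}.

\begin{thm}\label{complete}
Let $t,\omega\ge2$, and let $G$ be $T_t$-free with $\omega(G)\le\omega$. Let $A_1,\ldots,A_n$ be pairwise anticomplete, with
$\cf(A_i)\ge p\ge50t^2\omega^{t+1}$ for each $i$. Let $K$ be a clique such that every vertex of $A_1\cup\cdots\cup A_n$ has
at least $\gamma|K|$ neighbours in $K$. Then there exist $K'\subseteq K$ and $B\subseteq A_1\cup\cdots\cup A_n$, complete to each other,
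with $|K'|\ge(\gamma-t/n)|K|$ and $\cf(B)\ge p/(50t^2)$.
\end{thm}
\Proof
Let $\sigma=p/(25t^2)$. By \ref{local}, for each $i$ there exists $w_i\in A_i$ such that $B_i=N(w_i)\cap A_i$ satisfies $\cf(B_i)>\sigma$.
For $u\in K$ adjacent to $w_i$, call the pair $(u,i)$ {\em bad} if $|B_i\setminus N[u]|\ge\omega^t$, and {\em good} otherwise.
No $u$ is in $t$ bad pairs, for then $u$, the corresponding $t$ vertices $w_i$, and a stable set of size $t$ from each of the corresponding
sets $B_i\setminus N[u]$, would induce $T_t$. Hence there are at least $(\gamma n-t)|K|$ good pairs. So for some $i$, the set $K'$ of
vertices $u$ such that $(u,i)$ is good has size at least $(\gamma-t/n)|K|$.

Let $B$ be the set of vertices of $B_i$ adjacent to all of $K'$.
Each $u\in K'$ excludes at most $\omega^t$ vertices of $B_i$, counting $u$ itself. Thus $\cf(B)\ge\sigma-\omega^{t+1}\ge\sigma/2$.
This proves \ref{complete}.~\bbox

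\section{Using the Ramsey hypothesis}

Here we prove a dichotomy between anticomplete sets and dense weightings. We need a theorem of Fox and Sudakov~\cite{fs}, and one of
Chudnovsky, Scott, Seymour and Spirkl~\cite{pure}.

\begin{thm}\label{foxsudakov}
For every graph $H$ there exists $c>0$ such that, for $0<\eps<1/2$, every $H$-free graph $G$ has an induced subgraph on at least
$2^{-c(\log(1/\eps))^2}|G|$ vertices with edge density at most $\eps$ or at least $1-\eps$.
\end{thm}

\begin{thm}\label{purepairs}
For every forest $H$ there exists $\eta>0$ such that every $H$-free graph $G$ with $|G|\ge2$ has either a vertex of degree at least
$\eta|G|$, or two anticomplete sets each of size at least $\eta|G|$.
\end{thm}

Throughout this section $H$ is a fixed forest with at least three vertices and no two-vertex component. To {\em blow up} a weighting $\mu$, take a large integer $M$ such that
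all the numbers $M\mu(v)$ are integers, and substitute a clique of size $M\mu(v)$ for each vertex $v$. No two vertices of $H$ have
the same closed neighbourhood, so a blow-up of an $H$-free graph is $H$-free.

A nonzero weighting $\mu$ is {\em $n$-sparse} if $\mu(N[v])\le|\mu|/n$ for every $v$ in its support, and {\em $n$-dense} if
$\mu(V(G)\setminus N(v))\le|\mu|/n$ for every $v$ in its support. If $G$ has an $n$-dense weighting then $n\le\omega(G)$, because
for a maximal clique $K$ of the support, the sets $V(G)\setminus N(v)$ $(v\in K)$ cover the support.

The second half of the next proof is a weighted form of an argument of Buci\'c, Fox and Pham~\cite{bfp}, which rests on
the counting method of Kleitman and Winston~\cite{kw}.

\begin{thm}\label{rodl}
There is an integer $c_1\ge10$, depending only on $H$, with the following property. Let $b\ge1$ and $n\ge2$ be integers, let $G$ be $H$-free and
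$(b,n^{10})$-Ramsey, and let $\mu$ be admissible with $|\mu|\ge n^{c_1b}$. Then there is an $n$-sparse or $n$-dense weighting
$\nu\le\mu$ with $|\nu|\ge n^{-c_1b}|\mu|$.
\end{thm}
\Proof
Let $c$ be as in \ref{foxsudakov}, let $c_0\ge\max(16c,40)$ be an integer, and let $c_1=c_0+3$. Let $\eps=1/(8n)$.

\step{1}{There is a weighting $\mu'\le\mu$ with $|\mu'|\ge n^{-c_0b}|\mu|$ such that, either in $G$ or in its complement,
$\sum_v\mu'(v)\mu'(N(v))\le\eps|\mu'|^2$.}
Suppose first that $n\le2^b$. Then $(\log(1/\eps))^2\le16b\log n$. Apply \ref{foxsudakov} to a blow-up of $\mu$, and let $M\mu'(v)$ be the number
of copies of $v$ in the subgraph obtained. This weighting satisfies (1).

Now let $n>2^b$. Put $k=n^{10}$, $N=k^b$, $\delta=N^{-4}$ and $\ell=\lceil\eps^{-1}\ln(1/\delta)\rceil$. Since $n\ge3$ and $b,\ln n\le n$, we have
$\ell\le320n^3\le k/2$. Let $P$ be the probability distribution $\mu/|\mu|$. Each vertex has probability at most
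$1/|\mu|\le N^{-2}$, so $N$ independent samples from $P$ are distinct with probability at least $1/2$. When they are distinct, $k$ of them
form a clique or a stable set. Hence, after complementing $G$ if necessary, $k$ independent samples form a stable set of size $k$ with
probability at least $N^{-k}/4$.

It is enough to find a set $Z$ with $P(Z)\ge\delta$ such that $P(N(v)\cap Z)\le\eps P(Z)$ for all $v\in Z$, for then the restriction of
$\mu$ to $Z$ satisfies (1). Suppose there is none. For each $Z$ with $P(Z)\ge\delta$, fix $v_Z\in Z$ with
$P(N(v_Z)\cap Z)>\eps P(Z)$. Given a stable set $I$, start with $Z=V(G)$ and $F=\emptyset$, and repeat the following while $P(Z)\ge\delta$:
if $v_Z\in I$, add $v_Z$ to $F$ and remove $N[v_Z]$ from $Z$; and otherwise just remove $v_Z$ from $Z$.
Each addition to $F$ multiplies $P(Z)$ by less than $1-\eps$. So at the end $|F|\le\ell$, $P(Z)<\delta$ and $F\subseteq I\subseteq F\cup Z$.
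Moreover the final $Z$ is determined by $F$, since running the procedure on $F$ in place of $I$ makes the same moves.

Now sum over the possible positions of the members of $F$ among $k$ samples. We find that the samples form a stable set of size $k$ with probability at most
$2^k\delta^{k/2}=(2/N)^kN^{-k}<N^{-k}/4$, a contradiction. This proves (1).

\bigskip

Work in whichever of $G$ and its complement satisfies (1). Let $\nu$ be the restriction of $\mu'$ to the vertices $v$ with
$\mu'(N(v))\le2\eps|\mu'|$. Then $|\nu|\ge|\mu'|/2\ge n^{-(c_0+1)b}|\mu|\ge2n$. For each $v$ in the support of $\nu$ we have
$\nu(N[v])\le4\eps|\nu|+1\le|\nu|/n$. This proves \ref{rodl}.~\bbox

\begin{thm}\label{dichotomy}
There is an integer $c\ge1$, depending only on $H$, with the following property. Let $b\ge1$ and $n\ge2$ be integers, let $G$ be $H$-free and
$(b,n^c)$-Ramsey, and let $X\subseteq V(G)$ with $\cf(X)\ge n^{cb}$. Then either
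\begin{itemize}
\item $X$ includes $n$ pairwise anticomplete sets, each with fractional chromatic number at least $n^{-cb}\cf(X)$; or
\item there is an admissible $n$-dense weighting $\nu$ with support in $X$ and $|\nu|\ge n^{-cb}\cf(X)$.
\end{itemize}
\end{thm}
\Proof
Let $\eta=2^{-e}$ satisfy \ref{purepairs}, where $e\ge1$ is an integer. Let $c_1$ be as in \ref{rodl}, and let $c=5ec_1$.
Apply \ref{rodl}, with $n^{3e}$ in place of $n$, to an admissible weighting of total weight $\cf(X)$ with support in $X$. We obtain an admissible
$\nu$ with $|\nu|\ge n^{-3ec_1b}\cf(X)$. If $\nu$ is $n^{3e}$-dense the second outcome holds, so we assume it is $n^{3e}$-sparse.

Let $r=\lceil\log n\rceil$, so $\eta^r\ge n^{-2e}$. Let $A$ be a subset of the support with $\nu(A)\ge\eta^{r-1}|\nu|$. Then
$\nu(N[v])<\eta\nu(A)$ for every $v\in A$. By \ref{purepairs}, a blow-up of the restriction of $\nu$ to $A$ has two anticomplete sets, each
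containing at least a fraction $\eta$ of its vertices. Copies of the same vertex are adjacent, so these project to two
anticomplete subsets of $A$, each of weight at least $\eta\nu(A)$. Starting from the support and splitting all sets in this way $r$ times, we obtain
$2^r\ge n$ pairwise anticomplete sets, each of weight at least $\eta^r|\nu|\ge n^{-cb}\cf(X)$. This proves \ref{dichotomy}.~\bbox

\section{Extremal graphs}

Fix $t\ge2$, and let $c$ be given by \ref{dichotomy} with $H=T_t$. Define
$$h=|T_t|=t^2+t+1,\qquad \eps=\frac1{2h^2},\qquad q=\frac{4t}{\eps},\qquad J=\frac8{\eps^2}.$$
Thus $q,J$ are integers and $q\ge50t^2$. Choose an integer $a_0$ with $2^{a_0}\ge4800t^4q^c/\eps$; in particular $a_0\ge c$. These numbers depend only on $t$.
For an integer $b\ge1$, define
$$\theta=2^{-a_0b},\qquad a=Ja_0b,\qquad d=24a.$$
Then $\theta^J=2^{-a}$ and $\theta\le\eps q^{-cb}/(4800t^4)$. Also, for every $\omega\ge2$,
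$$\omega^a\ge\max\left(50t^2,\ \omega^{t+1},\ \omega^{cb},\ q^{cb},\ 1/\eps\right).$$

A graph $G$ with clique number $\omega\ge2$ is {\em extremal} if
\begin{itemize}
\item $G$ is $T_t$-free and $(b,\omega^{2a_0})$-Ramsey;
\item $\cf(G)>\omega^d$; and
\item $m(X)\le(\omega(X)/\omega)^d$ for every $X\subseteq V(G)$, where $m(X)=\cf(X)/\cf(G)$.
\end{itemize}
We call $m(X)$ the {\em mass} of $X$. Our aim is to show that no extremal graph exists. In an extremal graph, a set of mass $x$ includes a clique of size at least
$x^{1/d}\omega$. Moreover the Ramsey hypothesis of \ref{dichotomy} holds for every $n\le\max(q,\omega^2)$.

The next result deals with the dense outcome of \ref{dichotomy}. Increasing the density as far as possible is the iterative
sparsification method of Nguyen, Scott and Seymour (see~\cite{nssvc}). It was adapted to colouring in~\cite{nguyenP5,hz}, and the third
condition above appears, for $\chi$, in~\cite{hz}.

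\begin{thm}\label{dense}
Let $G$ be extremal with clique number $\omega$, and let $U\subseteq V(G)$ have mass $x\ge\omega^{-12a}$. Then either
\begin{itemize}
\item $U$ includes $q$ pairwise anticomplete sets, each of mass at least $q^{-cb}x$; or
\item $U$ includes $t$ pairwise anticomplete sets, each of mass at least $x^2$, and also some clique in $U$ of size at least $x^{2/d}\omega/2$ is
complete to a subset of $U$ of mass at least $x^2$.
\end{itemize}
\end{thm}
\Proof
Note that $\cf(U)\ge\omega^{12a}$. Suppose the first outcome fails. By \ref{dichotomy} there is an integer $n\ge q$ (namely $n=q$) for
which there is an admissible $n$-dense weighting $\mu$ with support in $U$ and $|\mu|\ge n^{-3cb}\cf(U)$. Every such $n$ is at most
$\omega$. Choose $n$ maximum, let $S$ be the support of a corresponding $\mu$, and let $K$ be a largest clique of $G[S]$.

Let $S'$ be the set of vertices in $S$ with at least $(1-2/n)|K|$ neighbours in $K$. Since
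$$\sum_{w\in S}\mu(w)\,|K\setminus N(w)|=\sum_{u\in K}\mu(S\setminus N(u))\le|K||\mu|/n,$$
we have $\cf(S')\ge\mu(S')\ge|\mu|/2\ge n^{-4cb}\cf(U)\ge\omega^{8a}$. Apply \ref{dichotomy} to $S'$, with $n^2$ in place of $n$. Its second outcome
would give an admissible $n^2$-dense weighting of total weight at least $(n^2)^{-3cb}\cf(U)$, contrary to the choice of $n$. So $S'$ includes
$n^2$ pairwise anticomplete sets, each of mass at least $n^{-6cb}x$, and hence with fractional chromatic number at least $\omega^{6a}$.

By \ref{complete}, and since $n\ge50t^2$, there exist $K'\subseteq K$ and $B\subseteq S'$, complete to each other, with
$|K'|\ge(1-3/n)|K|$ and $m(B)\ge n^{-7cb}x$. From the choice of $K$,
$$\omega(B)\le|K|-|K'|\le3\omega/n\le n^{-1/2}\omega.$$
Since $G$ is extremal and $d\ge28cb$, it follows that $n^{-7cb}x\le n^{-d/2}\le n^{-14cb}$, and so $n^{-7cb}\ge x$.
Thus $B$ and the $n^2$ anticomplete sets all have mass at least $x^2$. So does $S$, and therefore $|K'|\ge|K|/2\ge x^{2/d}\omega/2$.
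This proves \ref{dense}.~\bbox

\section{Lean sets}

We keep the notation of the previous section. Let $G$ be extremal with clique number $\omega$. For $0<s\le1/4$, a set $X\subseteq V(G)$ is {\em $s$-lean} if
\begin{itemize}
\item $m(X)\ge s^a$; and
\item no clique in $X$ of size at least $s\omega$ is complete to a subset of $X$ of mass at least $s^{4a}$.
\end{itemize}
The following is the main step of the paper.

\begin{thm}\label{halve}
Let $G$ be extremal with clique number $\omega$, and let $\omega^{-2}\le s\le1/4$. If $G$ has an $s$-lean set, then $s>2/\omega$, and $G$ has an
$(s/2)$-lean set.
\end{thm}
\Proof
Let $X$ be $s$-lean. Choose $j\in\{0,\ldots,J\}$ maximum such that some clique $K_0\subseteq X$ with $|K_0|\ge js\omega/J$ is complete to some
$X_1\subseteq X$ with $m(X_1)\ge\theta^js^a$. (For $j=0$ we may take $K_0=\emptyset$.) Since $\theta^Js^a=(s/2)^a\ge s^{4a}$ and $X$ is $s$-lean,
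$j<J$. Let $x_1=\theta^js^a$, so
$$\theta x_1\ge(s/2)^a\ge s^{2a}.$$

\step{1}{No clique in $X_1$ of size at least $s\omega/J$ is complete to a subset of $X_1$ of mass at least $\theta x_1$.}
Adding such a clique to $K_0$ would contradict the maximality of $j$. This proves (1).

\bigskip

Let $\sigma=x_1\cf(G)/(48t^2)$. Then $\sigma\ge s^{2a}\cf(G)\ge\omega^{20a}$. Let $X_2$ be the set of all $u\in X_1$ with
$\cf(N(u)\cap X_1)\ge\sigma$. By \ref{local}, $m(X_1\setminus X_2)\le x_1/2$, and so
$$m(X_2)\ge x_1/2\ge(s/2)^a.$$
We will show that $X_2$ is $(s/2)$-lean.

For each $u\in X_2$, choose an admissible weighting $\mu_u$ with support in $N(u)\cap X_1$ and $|\mu_u|\ge\sigma$, and let $P_u$ be the
probability distribution $\mu_u/|\mu_u|$. The leaves at $u$ will be sampled from $P_u$. Note that $P_u(Z)\le\cf(Z)/\sigma$ for every set $Z$.
The vertices likely to be adjacent to such a leaf are those in
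$$D(u)=\{y\in X_1:\ P_u(N(y))\ge\eps\}.$$

\step{2}{For each $u\in X_2$, every clique in $D(u)$ has size less than $\eps s\omega/2$.}
Suppose that $Y\subseteq D(u)$ is a clique with $|Y|\ge\eps s\omega/2$. A vertex sampled from $P_u$ has on average at least $\eps|Y|$ neighbours in
$Y$. Hence the set $U$ of vertices in $X_1$ with at least $\eps|Y|/2$ neighbours in $Y$ satisfies $P_u(U)\ge\eps/2$, and so
$$m(U)\ge\frac{\eps x_1}{96t^2}\ge\theta x_1\ge s^{2a}\ge\omega^{-12a}.$$
Apply \ref{dense} to $U$. In the second outcome, a clique in $X$ of size at least $s^{4a/d}\omega/2=s^{1/6}\omega/2\ge s\omega$ is complete to a subset of
$X$ of mass at least $s^{4a}$. This is impossible since $X$ is $s$-lean.

So $U$ includes $q$ pairwise anticomplete sets, each of mass at least
$q^{-cb}m(U)$, and hence with fractional chromatic number at least $\omega^{11a}$. Apply \ref{complete} to these sets and $Y$, with $\gamma=\eps/2$. Since
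$t/q=\eps/4$, we obtain a subset of $Y$ of size at least $\eps|Y|/4\ge s\omega/J$, complete to a subset of $U$ of mass at least
$$\frac{q^{-cb}m(U)}{50t^2}\ge\frac{\eps q^{-cb}x_1}{4800t^4}\ge\theta x_1,$$
contrary to (1). This proves (2).

\bigskip

The set $X_2$ is nonempty, and $u\in D(u)$ for each $u\in X_2$. So (2) gives $1<\eps s\omega/2$, and in particular $s>2/\omega$.

\step{3}{If $u,u'\in X_2$ then $P_{u'}(D(u))\le\eps$, and $P_u(\{y\})\le\eps$ for every vertex $y$.}
By (2) and since $G$ is extremal, $m(D(u))\le s^d$. Hence $P_{u'}(D(u))\le s^d\cf(G)/\sigma\le s^{d-2a}\le\theta\le\eps$. Also
$P_u(\{y\})\le1/\sigma\le\eps$. This proves (3).

\bigskip

Suppose that $X_2$ is not $(s/2)$-lean. Then some clique $Y\subseteq X_2$ with $|Y|\ge s\omega/2$ is complete to some $B\subseteq X_2$ with
$m(B)\ge(s/2)^{4a}\ge s^{6a}\ge\omega^{-12a}$. Since $q^{-cb}\ge\theta\ge s^a$, either outcome of \ref{dense} gives $t$ pairwise anticomplete
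subsets of $B$, each of mass at least $s^{12a}=s^{d/2}$. Since $G$ is extremal, $B$ therefore includes pairwise anticomplete cliques
$K_1,\ldots,K_t$, each of size at least $s^{1/2}\omega\ge s\omega$.

Choose $v\in Y$ and $u_i\in K_i$ $(1\le i\le t)$, uniformly and independently. Given these, choose $w_{ik}$ $(1\le i,k\le t)$ independently, where
$w_{ik}$ has distribution $P_{u_i}$. Then $v$ is adjacent to each $u_i$, and $u_i$ is adjacent to each $w_{ik}$, and $u_1,\ldots,u_t$ are distinct and pairwise
nonadjacent.

\step{4}{Fix $i,k$, and let $y$ be any one of the $h$ random vertices other than $u_i$ and $w_{ik}$. The probability that $w_{ik}\in N[y]$
is at most $3\eps$.}
First we check that $y\in D(u_i)$ with probability at most $\eps$. If $y$ is $v$ or some $u_{i'}$, then $y$ is independent of $u_i$ and uniform on a
clique of size at least $s\omega/2$, so this follows from (2). If $y$ is some $w_{i'k'}$ (possibly with $i'=i$), it follows from (3), by
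conditioning on $u_1,\ldots,u_t$.

Now condition on all the choices except $w_{ik}$, and assume $y\notin D(u_i)$. Since $y\in X_1$, we have $P_{u_i}(N(y))<\eps$, and so
$P_{u_i}(N[y])\le2\eps$ by (3). This proves (4).

\bigskip

There are fewer than $h^2/2$ unordered pairs to which (4) applies, and $3\eps h^2/2<1$. So with positive probability none of these pairs is equal or
adjacent. Then the $h$ chosen vertices induce $T_t$, a contradiction. This proves \ref{halve}.~\bbox

\begin{thm}\label{tree}
Let $t\ge2$ and $b\ge1$ be integers, and let $a_0,d$ be as in section four. If $G$ is $T_t$-free and $(b,\omega(G)^{2a_0})$-Ramsey, then $\cf(G)\le\omega(G)^d$.
\end{thm}
\Proof
Suppose not, and replace $G$ by a nonnull induced subgraph $F$ with $\cf(F)/\omega(F)^d$ maximum. This ratio exceeds one, so the new graph has
an edge, and it is extremal. Let its clique number be $\omega$.

If a set $B$ is complete to a clique of size at least $\omega/4$, then $m(B)\le(3/4)^{24a}<4^{-4a}$. Hence $V(G)$ is $(1/4)$-lean, and
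$1/4\ge\omega^{-2}$. Choose a power $s$ of two, as small as possible, such that $\omega^{-2}\le s\le1/4$ and there is an $s$-lean set. By \ref{halve}
there is an $(s/2)$-lean set, and $s/2>1/\omega\ge\omega^{-2}$, contrary to the choice of $s$. This proves \ref{tree}.~\bbox

The results of the introduction now follow quickly.

\bigskip

\noindent{\bf Proof of \ref{mainthm}.\ \ }
Choose $t\ge2$ such that $T$ is an induced subgraph of the disjoint union $H$ of $t$ copies of $T_t$. Let $c'$ be given by \ref{dichotomy} for this forest $H$,
and let $a_0,J,d$ be as in section four. Let $C=(t+1)c'+24Ja_0$, and let $G,b,\omega$ be as in \ref{mainthm}. Then $G$ is $H$-free.

Put $n=t\omega$, so $n\le\omega^{t+1}$. We may assume that $\cf(G)\ge n^{c'b}$. Since $n>\omega$, $G$ has no $n$-dense weighting. So
by \ref{dichotomy} there are $t$ pairwise anticomplete sets, each with fractional chromatic number at least $n^{-c'b}\cf(G)$. One of them
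induces a $T_t$-free graph, and by \ref{tree} its fractional chromatic number is at most $\omega^d=\omega^{24Ja_0b}$.
Hence $\cf(G)\le n^{c'b}\omega^d\le\omega^{Cb}$. This proves \ref{mainthm}.~\bbox

\noindent{\bf Proof of \ref{equiv} and \ref{examples}.\ \ }
A hereditary class with the Erd\H{o}s-Hajnal property consists, for some integer $b$, of graphs that are $(b,m)$-Ramsey for every $m$. So \ref{mainthm} gives the ``only if'' half of
\ref{equiv}, edgeless graphs being trivial. The other half was observed in the introduction.

The first three classes in \ref{examples} have the Erd\H{o}s-Hajnal property by
\cite{nssvc}, \cite{pure} and \cite{tomon} respectively, and the fourth by \cite{hzz,nguyenpaths} for paths and \cite{c5} for the cycle. For the fifth, let $E$ be the tree
obtained from $P_5$ by adding a leaf at its middle vertex. The $E$-free graphs have the Erd\H{o}s-Hajnal property~\cite{hjz}. By~\cite{aps}, the set of graphs $H$ for
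which the $H$-free graphs have the property is closed under substitution, and hence under disjoint union. Finally, every caterpillar of radius at most two is an induced subgraph of a tree
obtained from $E$ by substituting stable sets for its three leaves. This proves \ref{equiv} and \ref{examples}.~\bbox

\noindent{\bf Proof of \ref{uncond}.\ \ }
Buci\'c, Nguyen, Scott and Seymour~\cite{loglog} proved that there exists $\gamma>0$, depending on $T$, such that every $T$-free graph with $N\ge2$ vertices has a
clique or stable set of size at least $2^{\gamma\sqrt{\log N\log\log N}}$. Let $C$ be as in \ref{mainthm}, and let $b\ge2$ be the least integer with
$\gamma^2b\log b\ge C\log\omega$. Then $b=O(\log\omega/\log\log\omega)$. If $2\le k\le\omega^C$ and $N=k^b$, then
$$\gamma^2\log N\log\log N\ge\gamma^2b\log b\log k\ge(\log k)^2.$$
So $G$ is $(b,\omega^C)$-Ramsey, and \ref{mainthm} applies. This proves \ref{uncond}.~\bbox

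\section{A counterexample}

We do not know whether \ref{equiv} holds with $\chi$ in place of $\cf$, or for trees of larger radius. The first would follow if $\chi$ were at most a constant multiple of
$\cf$ in $T_t$-free graphs. But that is false, already for $t=3$.

Let $r\ge2$, and let $I$ be a set of size $r^22^{r^2}$. The vertices of $G$ are the triples $(x,p,e)$, where $e$ is an $r$-element subset of $I$, $x\in e$, and
$1\le p\le r$. Join $(x,p,e)$ to $(x',p',e')$ by an {\em inner} edge if $x=x'$ and $p\ne p'$, and by an {\em outer} edge if $x\ne x'$, $p=p'$ and $e=e'$.
Thus the inner edges form disjoint complete $r$-partite graphs, and the outer neighbours of each vertex form a clique.

In an induced copy of $T_3$, two children of the root would be joined to it by inner edges, and so would have the same first two coordinates. One of them would
have a leaf joined to it by an inner edge, and this leaf would be adjacent to the other. So $G$ is $T_3$-free.

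Choose $p(x)\in\{1,\ldots,r\}$ uniformly and independently for $x\in I$. The triples $(x,p,e)$ such that $x$ is the only member of $e$ with $p(x)=p$ form a
stable set, and it contains each vertex with probability $r^{-1}(1-1/r)^{r-1}\ge1/(3r)$. So $\cf(G)\le3r$.

Now suppose that $G$ is coloured with fewer than $r^2$ colours. For each $x$ there is some $p$ such that the triples beginning with $x,p$ use a set of fewer than $r$ colours.
By the size of $I$, there are $r$ elements $x$ with the same $p$ and the same set of colours. If $e$ is the set of these elements, then the clique
$\{(x,p,e):x\in e\}$ receives fewer than $r$ colours, which is impossible. Hence $\chi(G)\ge r^2$.

In this example $\chi$ is still polynomial in $\cf$. If that is so for all $T_t$-free graphs, then \ref{equiv} and \ref{examples} hold for chromatic number.

\end{document}
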